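\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\D}{\mathsf D}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\nM}[2]{\|#1\|_{\mathrm L^{#2}(\M)}}
\newcommand{\nC}[2]{\|#1\|_{\mathrm L^{#2}(\Cyl)}}
\newcommand{\nR}[2]{\|#1\|_{\mathrm L^{#2}(\R)}}
\newcommand{\nE}[2]{\|#1\|_{\mathrm L^{#2}(\R^d)}}

\title{Keller-Lieb-Thirring inequalities on cylinders:\\ a proof by reduction to the cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of the theorem of Dolbeault, Esteban and Loss on the optimal bound for the ground state level of a Schr\"odinger operator on a cylinder $\R\times\M$ in terms of a norm of the potential. The hard part of the theorem is \emph{symmetry}: up to an explicit value of the norm, the bound is the same as on the line. The Cauchy-Schwarz inequality and a change of the axial variable reduce this to an interpolation inequality on the compact manifold $\M$, which we derive from two integral identities. No existence result, nonlinear equation or decay estimate is needed on the cylinder.

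\medskip\noindent{\bf Keywords.} Schr\"odinger operator; ground state; cylinder; Gagliardo-Nirenberg inequalities; dimension reduction; symmetry; symmetry breaking

\smallskip\noindent MSC (2020): 58J50; 35P15; 81Q10; 26D10
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{Sec:Intro}

Let $\Cyl=\R\times\M$ be the cylinder over a smooth, closed, connected Riemannian manifold $(\M,g)$ of dimension $d-1\ge1$ and volume $1$. Its points are written $(s,z)$. The operators $\nabla$ and $\Delta$ act on $z$ only, and $\D=(\partial_s,\nabla)$ is the full gradient. We write $\lambda_1^\M$ for the spectral gap of $-\Delta$, and $\kappa$ for the largest constant such that $\Ric\ge\kappa\,g$. Throughout, we fix $q>d/2$ and set
\[
p:=\frac{2\,q}{q-1}\,,\qquad\beta:=\frac{2\,q}{2\,q-1}\,,\qquad\mu_1:=q\,(q-1)\left(\frac{\sqrt\pi\;\Gamma(q)}{\Gamma(q+1/2)}\right)^{1/q}.
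\]
If $-\lambda_1^\Cyl[V]$ is the bottom of the spectrum of $-\partial_s^2-\Delta-V$, the quantity of interest is
\begin{equation}\label{dual}
\Lambda(\mu):=\sup\left\{\lambda_1^\Cyl[V]:\nC Vq=\mu\right\}=\sup_{u\in\mathrm H^1(\Cyl)\setminus\{0\}}\frac{\mu\,\nC up^2-\nC{\D u}2^2}{\nC u2^2}\,.
\end{equation}
The second expression follows from the Rayleigh principle and the duality of $\mathrm L^q$ and $\mathrm L^{p/2}$. The same formulas on $\R$ and on $\R^d$ define $\Lambda_\R(\mu)$ and $\Lambda_{\R^d}(\mu)$. Test functions of $s$ alone show that $\Lambda(\mu)\ge\Lambda_\R(\mu)$. One speaks of \emph{symmetry} in case of equality, and of \emph{symmetry breaking} otherwise. The problem on the line was solved by J.B.~Keller~\cite{Keller}, and again by E.H.~Lieb and W.~Thirring~\cite{LT}.

\begin{lem}[\cite{Keller,LT}]\label{Lem:Line}
For all $\mu>0$ we have $\Lambda_\R(\mu)=(q-1)^2\,(\mu/\mu_1)^\beta$. When $\mu=\mu_1$, the supremum over $u$ is attained at $\varphi(s)=(\cosh s)^{1-q}$.
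\end{lem}

On $\R^d$, let $S$ be the infimum of $\nE{\D u}2^2+\nE u2^2$ under the constraint $\nE up=1$. The constant in Keller's Euclidean inequality is $\mathrm L^1_{q-d/2,\,d}:=S^{-q}$. By scaling, the best constant $\mu$ in $\nE{\D u}2^2+\lambda\,\nE u2^2\ge\mu\,\nE up^2$ is $S\,\lambda^{1-d/(2q)}$, so that
\begin{equation}\label{Euclid}
\Lambda_{\R^d}(\mu)^{q-d/2}=\mathrm L^1_{q-\frac d2,\,d}\;\mu^q\,.
\end{equation}

The geometry of $\M$ enters through one more constant. With $n:=2\,q$, let
\begin{gather*}
\delta:=\frac{n-d}{(d-1)\,(n-1)}\,,\qquad\theta_\star:=\frac{(d-2)\,(n-1)\,\big(3\,n+1-d\,(3\,n+5)\big)}{(d+1)\,\big(d\,(n^2-n-4)-n^2+3\,n+2\big)}\,,\\
\lambda_\star:=\Big(1+\delta\,\theta_\star\,\frac{d-1}{d-2}\Big)\,\kappa+\delta\,(1-\theta_\star)\,\lambda_1^\M\,.
\end{gather*}
For $d=2$ we have $\kappa=\theta_\star=0$, and the definition is read as $\lambda_\star=\delta\,\lambda_1^\M$. Our purpose is to give a simple proof of the following result of J.~Dolbeault, M.J.~Esteban and M.~Loss.

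\begin{thm}[\cite{DELnote,DEL}]\label{Thm:Main}
Let $d\ge2$ and $q>d/2$. Then $\Lambda$ is finite, positive and convex on $(0,+\infty)$, and
\[
\Lambda(\mu)^{q-d/2}\sim\mathrm L^1_{q-\frac d2,\,d}\;\mu^q\quad\mbox{as}\quad\mu\to+\infty\,.
\]
There is a threshold $\mu_\star>0$ such that $\Lambda(\mu)=\Lambda_\R(\mu)$ if $0<\mu\le\mu_\star$ and $\Lambda(\mu)>\Lambda_\R(\mu)$ if $\mu>\mu_\star$. It satisfies
\begin{equation}\label{mustar}
\frac{\lambda_\star}{2\,(q-1)}\,\mu_1^\beta\le\mu_\star^\beta\le\frac{\lambda_1^\M}{2\,q-1}\,\mu_1^\beta\,,
\end{equation}
and the two bounds coincide when $\M$ is a round sphere.
\end{thm}

The difficulty lies in the lower bound on $\mu_\star$. We obtain it from the inequality
\begin{equation}\label{GN}\tag{GN}
\nM{\nabla u}2^2+\lambda\,\nM u2^2\ge\lambda\,\frac{\nM up^p}{\nM ur^{p-2}}\,,\qquad r:=\frac{p+2}2\,,
\end{equation}
for smooth positive functions $u$ on the cross-section $\M$.

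\begin{prop}\label{Prop:GN}
If $0<\lambda\le\frac12\,(q-1)\,\lambda_\star$, then \eqref{GN} holds, with equality only for constant functions. Whatever the sign of $\lambda_\star$, \eqref{GN} holds for $\lambda>0$ small enough.
\end{prop}

\noindent The proof of Theorem~\ref{Thm:Main} has two parts.
\begin{itemize}
\item[(i)] Section~\ref{Sec:1d} deals with the line and with large values of $\mu$. Its arguments are known and are included to keep the proof self-contained. The threshold comes from a scaling as in~\cite{DELT}, and its upper bound from the instability found in~\cite{CW,FS}, as in~\cite{DELnote}.
\item[(ii)] Section~\ref{Sec:Symmetry} deals with symmetry. The main new step is Lemma~\ref{Lem:Reduction}: using \eqref{GN} on each slice, we turn any function on $\Cyl$ into a function on $\R$ with the same $\mathrm L^p$ norm and no larger energy. What remains is Proposition~\ref{Prop:GN}, a subcritical problem on a compact manifold.
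\end{itemize}
We take for granted only Bochner's formula, the Sobolev, Poincar\'e and Gagliardo-Nirenberg inequalities with unspecified constants, Rellich's theorem, and elliptic regularity and the maximum principle on~$\M$.

\medskip
The proof of symmetry sketched in~\cite{DELnote} is carried out in~\cite{DEL}. It starts from the existence of an optimal function on the non-compact manifold $\Cyl$, moves it to a weighted cone, and perturbs it in the direction of a fast diffusion flow. The integrations by parts then have to be justified by asymptotic estimates on the solution and its derivatives at both ends. None of these steps occurs here. We do keep the curvature estimate on $\M$ which produces $\lambda_\star$ in~\cite{DEL}, and prove it in Lemma~\ref{Lem:Bochner}. The method of~\cite{DEL} also classifies positive solutions which are not optimal; this is not part of Theorem~\ref{Thm:Main} and we do not recover it. When $\M$ is a sphere, the problem is that of symmetry in the Caffarelli-Kohn-Nirenberg inequalities. It has been revisited using conformal geometry~\cite{DGZ}, $P$-functions~\cite{CP}, parabolic flows~\cite{BD} and weighted isoperimetry~\cite{FLZ}, each time by working on a weighted space of dimension $d$. A reduction to the cross-section appears in~\cite{DEL2012}, but it relies on the Sobolev inequality on the sphere and does not reach the threshold.

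The exponents in \eqref{GN} are those of M.~Del Pino and J.~Dolbeault~\cite{DD}, and quotients of this type on manifolds were studied by J.S.~Case~\cite{Case}. The closest result to Proposition~\ref{Prop:GN} is due to G.~Wang and M.~Zhang~\cite{WZ}, who prove \eqref{GN} under a pointwise curvature-dimension condition by adding two dimensions and symmetrizing. In our setting their theorem gives $\lambda=\frac12\,(q-1)\,\kappa$ when $\kappa>0$. This is not enough for Theorem~\ref{Thm:Main}, since $\kappa<\lambda_\star$ already on the sphere. On the sphere and in the limit case $q=d/2$, a linear combination of \eqref{Id1} and \eqref{Id2} below is their identity~\cite[(2.30)]{WZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The line and the large norms: proof of Lemma~\ref{Lem:Line}, instability and asymptotics}\label{Sec:1d}

On $\Cyl$ and on $\R$, the supremum over $u$ in \eqref{dual} can be restricted to smooth positive functions. Indeed, we may replace $u$ by $|u|$, approximate $|u|$ in $\mathrm H^1$ by nonnegative smooth functions with compact support, and add $\varepsilon/\cosh s$. We begin with the line, using the cumulated mass as a variable in the manner of R.~Benguria and M.~Loss~\cite{BL}.

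\begin{proof}[Proof of Lemma~\ref{Lem:Line}]
Let $I:=\int_\R\varphi^p\,ds=\int_{-1}^1(1-y^2)^{q-1}\,dy$, so that $\mu_1=q\,(q-1)\,I^{1/q}$. Take $v\in\mathrm H^1(\R)$ smooth and positive, normalized by $\int_\R v^p\,ds=I$. Define an increasing bijection $y:\R\to(-1,1)$ by $(1-y^2)^{q-1}\,y'=v^p$. We expand $\int_\R\big(v'+(q-1)\,y\,v\big)^2\,ds\ge0$, integrate the cross term by parts and use the inequality of arithmetic and geometric means:
\begin{align*}
\int_\R\big(|v'|^2+(q-1)^2\,v^2\big)\,ds&\ge(q-1)\int_\R\big((q-1)\,(1-y^2)+y'\big)\,v^2\,ds\\
&\ge q\,(q-1)\int_\R v^{2+p/q}\,ds=q\,(q-1)\,I=\mu_1\,\nR vp^2\,.
\end{align*}
If $v=\varphi$, then $y=\tanh s$ and both inequalities are equalities. Hence $\Lambda_\R(\mu_1)=(q-1)^2$. For a general $\mu$, let
\begin{equation}\label{alpha}
\alpha:=(\mu/\mu_1)^{\beta/2}\,.
\end{equation}
Replacing $v(s)$ by $v(\alpha\,s)$ shows that $\Lambda_\R(\mu)=\alpha^2\,\Lambda_\R(\mu_1)$.
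\end{proof}

The same substitution on $\Cyl$ shows that $\Lambda(\mu)=\Lambda_\R(\mu)$ if and only if, for all $u\in\mathrm H^1(\Cyl)$,
\begin{equation}\label{F}
\mathcal F_\alpha[u]:=\nC{\partial_su}2^2+\alpha^{-2}\,\nC{\nabla u}2^2+(q-1)^2\,\nC u2^2-\mu_1\,\nC up^2\ge0\,.
\end{equation}

\begin{lem}\label{Lem:Instability}
If $\mu^\beta>\mu_1^\beta\,\lambda_1^\M/(2\,q-1)$, then $\Lambda(\mu)>\Lambda_\R(\mu)$.
\end{lem}

\begin{proof}
Let $-\Delta\psi=\lambda_1^\M\,\psi$ with $\nM\psi2=1$. The function $\chi(s)=(\cosh s)^{-q}$ solves
\[
-\chi''-q\,(q+1)\,(\cosh s)^{-2}\,\chi=-\,q^2\,\chi\,.
\]
We know that $\mathcal F_\alpha[\varphi]=0$, that $\psi$ has mean zero and that $\chi\,\psi/\varphi$ is bounded. Since $(p-1)\,\mu_1\,I^{-1/q}=q\,(q+1)$, a Taylor expansion gives
\begin{align*}
\mathcal F_\alpha[\varphi+\varepsilon\,\chi\,\psi]&=\varepsilon^2\int_\R\Big(|\chi'|^2+\Big(\frac{\lambda_1^\M}{\alpha^2}+(q-1)^2-\frac{q\,(q+1)}{(\cosh s)^2}\Big)\,\chi^2\Big)\,ds+O(\varepsilon^3)\\
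&=\varepsilon^2\,\Big(\frac{\lambda_1^\M}{\alpha^2}-(2\,q-1)\Big)\,\nR\chi2^2+O(\varepsilon^3)\,.
\end{align*}
By \eqref{alpha} and the assumption, this is negative for small $\varepsilon\neq0$.
\end{proof}

\begin{lem}\label{Lem:Asymptotics}
The function $\Lambda$ is finite, and $\Lambda(\mu)\sim\Lambda_{\R^d}(\mu)$ as $\mu\to+\infty$.
\end{lem}

\begin{proof}
Fix $\eta>1$. Cover $\M$ by finitely many normal coordinate charts $U_j$, so small that for $f$ supported in $\R\times U_j$, each of $\nC fp^2$, $\nC f2^2$ and $\nC{\D f}2^2$ is within a factor $\eta$ of its Euclidean counterpart. For such an $f$,
\[
\mu\,\nC fp^2-\nC{\D f}2^2\le\eta^{-1}\big(\eta^2\mu\,\nE fp^2-\nE{\D f}2^2\big)\le\Lambda_{\R^d}(\eta^2\mu)\,\nC f2^2\,.
\]
Choose $\rho_j\in C_c^\infty(U_j)$ with $\sum_j\rho_j^2=1$, and let $C_\eta:=\max_\M\sum_j|\nabla\rho_j|^2$. For $u\in\mathrm H^1(\Cyl)$, the triangle inequality in $\mathrm L^{p/2}$ and an expansion of the squares give
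\[
\nC up^2\le\sum_j\nC{\rho_j\,u}p^2\,,\qquad\sum_j\nC{\D(\rho_j\,u)}2^2\le\nC{\D u}2^2+C_\eta\,\nC u2^2\,.
\]
Taking $f=\rho_j\,u$ and summing over $j$, we obtain $\Lambda(\mu)\le\Lambda_{\R^d}(\eta^2\mu)+C_\eta$.

Conversely, pick $f\in C_c^\infty(\R^d)\setminus\{0\}$ with $\nE fp^2-\nE{\D f}2^2\ge\eta^{-1}\Lambda_{\R^d}(1)\,\nE f2^2$. Let $f_R(x):=f(R\,x)$ with $R^{2-d/q}=\mu/\eta^2$. For $\mu$ large, $f_R$ is supported in one chart and
\[
\mu\,\nC{f_R}p^2-\nC{\D f_R}2^2\ge\eta\,R^{2-d}\big(\nE fp^2-\nE{\D f}2^2\big)\ge\eta^{-1}R^2\,\Lambda_{\R^d}(1)\,\nC{f_R}2^2\,.
\]
Thus $\Lambda(\mu)\ge\eta^{-1}\Lambda_{\R^d}(\mu/\eta^2)$. In view of \eqref{Euclid}, we conclude by letting $\mu\to+\infty$ and then $\eta\to1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetry: a reduction to the cross-section}\label{Sec:Symmetry}

We first show that \eqref{GN} implies symmetry, and then prove Proposition~\ref{Prop:GN} and Theorem~\ref{Thm:Main}. Integrals over $\M$ are taken with respect to the Riemannian volume.

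\begin{lem}\label{Lem:Reduction}
If \eqref{GN} holds with $\lambda=\Lambda_\R(\mu)$, then $\Lambda(\mu)=\Lambda_\R(\mu)$.
\end{lem}

\begin{proof}
Let $u\in\mathrm H^1(\Cyl)$ be smooth and positive, and set
\[
v(s):=\nM{u(s,\cdot)}r\,,\qquad w(s):=v(s)^{-p}\,\nM{u(s,\cdot)}p^p\,.
\]
Since $r-1=p/2$, we have $v^{p/2}\,v'=\int_\M u^{p/2}\,\partial_su$. For each $s$, the Cauchy-Schwarz inequality and \eqref{GN} therefore give
\[
\int_\M|\partial_su|^2\ge\frac{|v'|^2}w\qquad\mbox{and}\qquad\int_\M\big(|\nabla u|^2+\lambda\,u^2\big)\ge\lambda\,w\,v^2\,.
\]
By H\"older's inequality $w\ge1$, so $t(s):=\int_0^sw$ is a diffeomorphism of $\R$. Define $\tilde v$ by $\tilde v(t(s))=v(s)$. As $dt=w\,ds$, we have $\nR{\tilde v}p^p=\int_\R v^p\,w\,ds=\nC up^p$ and
\[
\nC{\D u}2^2+\lambda\,\nC u2^2\ge\int_\R\Big(\frac{|v'|^2}w+\lambda\,w\,v^2\Big)\,ds=\int_\R\big(|\tilde v'|^2+\lambda\,\tilde v^2\big)\,dt\,.
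\]
In particular $\tilde v\in\mathrm H^1(\R)$. Because $\lambda=\Lambda_\R(\mu)$, the last integral is at least $\mu\,\nR{\tilde v}p^2=\mu\,\nC up^2$. By \eqref{dual}, this means that $\Lambda(\mu)\le\lambda$.
\end{proof}

The proof of Proposition~\ref{Prop:GN} takes place entirely on $\M$. It is convenient to write
\[
m:=d-1\,,\qquad N:=2\,q-1>m\,,\qquad G:=m\,N^2+(m+2)\,N-4\,m>0\,.
\]
In this notation, $\delta=\frac1m-\frac1N$ and $\theta_\star=-\frac{(m-1)\,N\,(3mN+8m+4)}{(m+2)\,G}$. The number
\[
\omega:=\frac{m\,(m-1)\,(N+2)^2}{(m+2)\,G}=1-\frac{(N-m)\,(3\,m\,N+8\,m+4)}{(m+2)\,G}
\]
lies in $[0,1)$ and satisfies $\delta\,\theta_\star=\frac{m-1}m\,(\omega-1)$. Hence, for all $d\ge2$,
\begin{equation}\label{lambdastar}
\lambda_\star=\omega\,\kappa+\Big(\frac{N-1}N-\frac{m-1}m\,\omega\Big)\,\lambda_1^\M\,,
\end{equation}
and the coefficient of $\lambda_1^\M$ is positive. For $k=N$, the next lemma is the curvature estimate of~\cite{DELnote,DEL}. We shall also need it for $k=N-1$.

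\begin{lem}\label{Lem:Bochner}
Let $0<k\le N$. Any smooth positive function $P$ on $\M$ satisfies
\[
\mathsf B_k[P]:=\int_\M P^{-k}\,\Big(\tfrac12\,\Delta|\nabla P|^2-\nabla P\cdot\nabla\Delta P-\tfrac1N\,(\Delta P)^2\Big)\ge\lambda_\star\int_\M P^{-k}\,|\nabla P|^2\,.
\]
The inequality is strict if $k<N$ and $P$ is not constant.
\end{lem}

\begin{proof}
Let $f:=\int_1^Pt^{-k/2}\,dt$, so that $\nabla f=P^{-k/2}\,\nabla P$. Denote by $H$ the Hessian of $f$ and by $H_0=H-\frac1m\,(\Delta f)\,g$ its trace-free part. Let $Z:=\frac k2\,P^{k/2-1}\,\nabla f\otimes\nabla f$ and $\zeta:=\mathrm{tr}\,Z=|Z|$. The Hessian of $P$ is then $P^{k/2}\,(H+Z)$. Bochner's formula for $f$, integrated over $\M$, reads
\begin{equation}\label{Bochner}
\int_\M\big(|H|^2+\Ric(\nabla f,\nabla f)\big)=\int_\M(\Delta f)^2\,.
\end{equation}
Using Bochner's formula for $P$ and then \eqref{Bochner}, we find
\begin{align*}
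\mathsf B_k[P]&=\int_\M\Big(|H+Z|^2+\Ric(\nabla f,\nabla f)-\tfrac1N\,(\Delta f+\zeta)^2\Big)\\
&=\int_\M\Big(\tfrac{N-1}N\,\big((\Delta f)^2+\zeta^2\big)+2\,H_0:Z+2\,\delta\,\zeta\,\Delta f\Big)\,.
\end{align*}
We remove the last term by subtracting from the integrand $\frac{2\,m\,\delta}{m+2}$ times
\[
\mathrm{div}(\zeta\,\nabla f)=\tfrac{m+2}m\,\zeta\,\Delta f+2\,H_0:Z+\big(1-\tfrac2k\big)\,\zeta^2\,.
\]
With $a:=\frac{m\,(N+2)}{(m+2)\,N}$ and $b:=\frac G{(m+2)\,N^2}$, the result is
\[
\mathsf B_k[P]=\int_\M\Big(\tfrac{N-1}N\,(\Delta f)^2+2\,a\,H_0:Z+b\,\zeta^2\Big)+\frac{4\,m\,\delta}{m+2}\,\Big(\frac1k-\frac1N\Big)\int_\M\zeta^2\,.
\]
The last term is nonnegative, and it is positive if $k<N$ and $P$ is not constant. The trace-free part of $Z$ has squared norm $\frac{m-1}m\,\zeta^2$, so
\[
2\,a\,H_0:Z+b\,\zeta^2\ge-\,\frac{m-1}m\,\frac{a^2}b\,|H_0|^2=-\,\omega\,|H_0|^2\,.
\]
By \eqref{Bochner}, $\int_\M|H_0|^2\le\frac{m-1}m\int_\M(\Delta f)^2-\kappa\int_\M|\nabla f|^2$. Consequently
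\[
\mathsf B_k[P]\ge\Big(\frac{N-1}N-\frac{m-1}m\,\omega\Big)\int_\M(\Delta f)^2+\omega\,\kappa\int_\M|\nabla f|^2\,.
\]
We conclude with $\int_\M(\Delta f)^2\ge\lambda_1^\M\int_\M|\nabla f|^2$ and \eqref{lambdastar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:GN}]
Since $q>d/2$, the embedding $\mathrm H^1(\M)\subset\mathrm L^p(\M)$ is compact. The Gagliardo-Nirenberg inequality in dimension $m$ states that
\begin{equation}\label{rough}
\nM up^p\le C\,\|u\|_{\mathrm H^1(\M)}^\sigma\,\nM ur^{p-\sigma}\qquad\mbox{with}\qquad\sigma=\frac{2\,m}{2\,N-m}<2\,.
\end{equation}
In Steps 1 to 3 we assume that $0<\lambda\le\frac12\,(q-1)\,\lambda_\star$. If we write $\lambda=(q-1)^2\,\alpha^2$, this means that $0<(N-1)\,\alpha^2\le\lambda_\star$.

\medskip\noindent\emph{Step 1: a minimizer.} On $\mathrm H^1(\M)\setminus\{0\}$, consider the homogeneous quotient
\[
\mathcal Q[u]:=\big(\nM{\nabla u}2^2+\lambda\,\nM u2^2\big)\,\frac{\nM ur^{p-2}}{\nM up^p}\,.
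\]
A minimizing sequence with $\nM ur=1$ is bounded in $\mathrm H^1(\M)$ by \eqref{rough}, because $\sigma<2$. By compactness there is a minimizer, which can be taken nonnegative. Let $u$ be any nonnegative minimizer with $\nM ur=1$. It solves a subcritical equation of the form $-\Delta u+\lambda\,u+c_1\,u^{r-1}=c_2\,u^{p-1}$, so it is positive and smooth by elliptic regularity and the strong maximum principle. As $\mathcal Q[1]=\lambda$, it is enough to prove that $u$ is constant.

\medskip\noindent\emph{Step 2: the equation.} Write $u=P^{1-q}$. Then $u^r=P^{-N}$ and
\[
\mathcal Q[u]=(q-1)^2\,\frac EA\,\Big(\int_\M P^{-N}\Big)^{2/N},\qquad E:=\int_\M\frac{|\nabla P|^2+\alpha^2P^2}{P^{N+1}}\,,\qquad A:=\int_\M\frac1{P^{N+1}}\,.
\]
Since $\int_\M P^{-N}=1$, the Euler-Lagrange equation for $P$ is
\[
2\,\Delta P=(N+1)\,\frac{|\nabla P|^2+c}P-(N-1)\,\alpha^2P-2\,E\qquad\mbox{with}\qquad c:=\frac EA\,.
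\]
Let us introduce the functions
\[
\tau:=\frac{|\nabla P|^2+\alpha^2P^2+c}{2\,P}-E\qquad\mbox{and}\qquad h:=\tau+E-\alpha^2P\,.
\]
The definition of $c$, the definition of $\tau$ and the equation now read
\begin{equation}\label{system}
\int_\M P^{-N}\,\tau=0\,,\qquad|\nabla P|^2=2\,P\,(\tau+E)-\alpha^2P^2-c\,,\qquad\Delta P=\tau+N\,h\,.
\end{equation}
Taking gradients in the last two relations, we get
\[
\tfrac12\,\nabla|\nabla P|^2=P\,\nabla\tau+h\,\nabla P\,,\qquad\nabla\Delta P=N\,\nabla\tau+\nabla h-(N-1)\,\alpha^2\,\nabla P\,.
\]

\medskip\noindent\emph{Step 3: two identities.} Let $\mathsf K_k:=\mathsf B_k[P]-(N-1)\,\alpha^2\int_\M P^{-k}\,|\nabla P|^2$. We integrate the first term of $\mathsf B_k[P]$ by parts and insert the two gradients:
\begin{align*}
\mathsf K_k&=\int_\M P^{-k}\,\Big((k-N)\,\nabla P\cdot\nabla\tau-\tfrac1N\,(\Delta P)^2\Big)-\int_\M\nabla\big(P^{-k}\,h\big)\cdot\nabla P\\
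&=-\int_\M P^{-k}\,\Big((N-k)\,\nabla P\cdot\nabla\tau+\tfrac1N\,\tau\,\Delta P\Big)\,.
\end{align*}
The second line follows from another integration by parts and $h-\frac1N\,\Delta P=-\frac1N\,\tau$. Set $J:=\int_\M P^{1-N}\,\tau$. By \eqref{system},
\[
\Delta P=(N+1)\,\tau+N\,E-N\,\alpha^2P\,,\qquad P\,\Delta P-N\,|\nabla P|^2=N\,c-N\,E\,P-(N-1)\,P\,\tau\,,
\]
and constants integrate to zero against $P^{-N}\,\tau$. For $k=N$ we thus obtain
\begin{equation}\label{Id1}
\mathsf K_N=\alpha^2J-\frac{N+1}N\int_\M P^{-N}\,\tau^2\,.
\end{equation}
For $k=N-1$, we integrate the term containing $\nabla\tau$ by parts and obtain
\begin{equation}\label{Id2}
\begin{aligned}
\mathsf K_{N-1}&=\frac{N-1}N\int_\M P^{-N}\,\tau\,\big(P\,\Delta P-N\,|\nabla P|^2\big)\\
&=-\,(N-1)\,E\,J-\frac{(N-1)^2}N\int_\M P^{1-N}\,\tau^2\,.
\end{aligned}
\end{equation}
Suppose that $P$ is not constant. Since $(N-1)\,\alpha^2\le\lambda_\star$, Lemma~\ref{Lem:Bochner} gives $\mathsf K_N\ge0$ and $\mathsf K_{N-1}>0$. Then $J\ge0$ by \eqref{Id1} and $J<0$ by \eqref{Id2}, a contradiction. This proves the first assertion.

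\medskip\noindent\emph{Step 4: small values of $\lambda$.} We have to bound
\[
\mathcal R[u]:=\nM up^p\,\nM ur^{2-p}-\nM u2^2
\]
by $C\,\nM{\nabla u}2^2$, where $C$ stands for constants depending only on $\M$ and $q$. Normalize $u>0$ by $\int_\M u=1$. Then $\nM ur\ge\nM u2\ge1$, and $\nM{u-1}p\le C\,\nM{\nabla u}2$ by the Sobolev and Poincar\'e inequalities. If $\nM{\nabla u}2\le1$, Taylor's formula gives
\[
\mathcal R[u]\le\int_\M\big(u^p-1-p\,(u-1)\big)\le C\int_\M\big(|u-1|^2+|u-1|^p\big)\le C\,\nM{\nabla u}2^2\,.
\]
If $\nM{\nabla u}2\ge1$, then $\|u\|_{\mathrm H^1(\M)}$ and $\nM ur$ are at most $C\,\nM{\nabla u}2$, and \eqref{rough} gives
\[
\mathcal R[u]\le C\,\|u\|_{\mathrm H^1(\M)}^\sigma\,\nM ur^{2-\sigma}\le C\,\nM{\nabla u}2^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By \eqref{dual}, $\Lambda$ is a supremum of affine functions, hence convex, and $\Lambda\ge\Lambda_\R>0$. Finiteness and the asymptotic formula follow from Lemma~\ref{Lem:Asymptotics} and \eqref{Euclid}.

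Consider the set of all $\mu>0$ such that $\Lambda(\mu)=\Lambda_\R(\mu)$. It is bounded by Lemma~\ref{Lem:Instability}. It is not empty, by Lemma~\ref{Lem:Reduction} and the second assertion of Proposition~\ref{Prop:GN}. It is characterized by \eqref{F}, where $\mathcal F_\alpha[u]$ is continuous and nonincreasing in $\alpha$ for each $u$. It is therefore an interval $(0,\mu_\star]$ with $0<\mu_\star<+\infty$.

The upper bound in \eqref{mustar} is Lemma~\ref{Lem:Instability}. The lower bound is trivial if $\lambda_\star\le0$. Otherwise, let $\mu^\beta=\frac{\lambda_\star}{2\,(q-1)}\,\mu_1^\beta$. Then $\Lambda_\R(\mu)=\frac12\,(q-1)\,\lambda_\star$ by Lemma~\ref{Lem:Line}, so $\mu\le\mu_\star$ by Proposition~\ref{Prop:GN} and Lemma~\ref{Lem:Reduction}.

On a round sphere, including the circle, $\kappa=\frac{m-1}m\,\lambda_1^\M$. Then \eqref{lambdastar} becomes $\lambda_\star=\frac{N-1}N\,\lambda_1^\M=\frac{2\,(q-1)}{2\,q-1}\,\lambda_1^\M$, and the two bounds in \eqref{mustar} are equal.
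\end{proof}

The argument also shows that every optimal potential $V$ depends only on $s$ when $\mu^\beta\le\frac{\lambda_\star}{2\,(q-1)}\,\mu_1^\beta$. Indeed, the essential spectrum of $-\partial_s^2-\Delta-V$ is $[0,+\infty)$, so there is a ground state $u\ge0$. It attains the supremum in \eqref{dual}, and the equality case of H\"older's inequality makes $V$ proportional to $u^{p-2}$. Hence $u$ is smooth and positive. In the proof of Lemma~\ref{Lem:Reduction}, \eqref{GN} must then be an equality on every slice, so $u$ and $V$ do not depend on~$z$.

Note finally that, by Lemmas~\ref{Lem:Instability} and~\ref{Lem:Reduction}, \eqref{GN} fails for $\lambda>(q-1)^2\,\lambda_1^\M/(2\,q-1)$. On a round sphere, the range of $\lambda$ in Proposition~\ref{Prop:GN} is therefore optimal for every $q>d/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
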